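\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Mod}{\operatorname{mod}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Annulus crossing formulae for critical percolation\\ from circuits and a pivotal flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun, Xu and Zhuang used Liouville quantum gravity to compute, for critical planar percolation, the limiting probabilities that an annulus is crossed by one black path, by paths of both colours, and by two disjoint black paths. We reprove all three formulae using only classical percolation theory and $\SLE_6$. One identity for theta functions shows that passing to the inside of the outermost circuit acts on the modulus as a convolution. The probability of two black crossings then solves a renewal equation, whose terms are found by flipping one pivotal site and by exchanging the two boundaries of the annulus. The transcendental equation for the backbone exponent appears as the denominator of a geometric series.
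\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Critical site percolation on the triangular lattice has a conformally invariant scaling limit, described by $\SLE_6$ \cite{Smi01,CN06}. The probability of crossing a rectangle follows from a short computation with this curve. Annuli proved harder. Cardy \cite{Car02,Car06} predicted two annulus crossing probabilities, and Dub\'edat \cite{Dub04} reduced such questions to a PDE. Sun, Xu and Zhuang \cite{SXZ24} proved both predictions and found a third formula, for two disjoint black crossings, whose leading term contains the backbone exponent of \cite{NQSZ23}. Their proof uses Liouville conformal field theory, conformal welding and Brownian surfaces.

We give a direct proof of the three formulae, including the existence of the limits. It relies on the standard facts listed in Section~\ref{sec:inputs} and on no previously computed annulus probability or conformal radius law.

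\subsection{Main results}

Colour the sites of the triangular lattice of mesh $\delta$ black or white, independently and with probability $\frac12$. Consider the sites in $\{r<|z|<R\}$. Let $p_B$, $p_{BW}$ and $p_{BB}$ be the limits as $\delta\to0$ of the probabilities that the two boundaries are joined by a black path, by a path of each colour, and by two disjoint black paths. Put
\[
\tau=\tfrac1{2\pi}\log(R/r),\qquad q=e^{-\pi/\tau},\qquad \tilde q=e^{-2\pi\tau},\qquad
\eta(z)=e^{i\pi z/12}\prod_{n\ge1}(1-e^{2\pi inz}).
\]
The following are Theorems 1.1 and 1.2 of \cite{SXZ24}.

\begin{theorem}\label{thm:1}
For every $\tau>0$,
\begin{equation}\label{eq:thm1}
p_B=\sqrt{\frac32}\,\frac{\eta(6i\tau)\,\eta(\frac32i\tau)}{\eta(2i\tau)\,\eta(3i\tau)},\qquad
p_{BW}=\sqrt3\,\frac{\eta(i\tau)\,\eta(6i\tau)^2}{\eta(3i\tau)\,\eta(2i\tau)^2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:2}
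Let $\mathcal S$ be the set of complex roots of $\sin(4\pi\sqrt{s/3})+\frac32\sqrt s=0$ other than $0$ and $\frac13$. For every $\tau>0$,
\begin{align}
p_{BB}&=\frac1{\prod_{n\ge1}(1-\tilde q^{2n})}\sum_{s\in\mathcal S}
\frac{-\sqrt3\,\sin(\frac{2\pi}3\sqrt{3s})\sin(\pi\sqrt{3s})}{\cos(\frac{4\pi}3\sqrt{3s})+\frac{3\sqrt3}{8\pi}}\;\tilde q^{\,s-\frac1{12}}\label{eq:closed}\\
&=\frac{1+\sum_{j\ge1}\big(g_j(\tau)\,q^{(2j^2-j)/3}+h_j(\tau)\,q^{(2j^2+j)/3}\big)}{\prod_{n\ge1}(1-q^n)}.\label{eq:open}
\end{align}
Here $m,n,k$ range over nonnegative integers, $(-1)!!=1$, and
\begin{gather*}
g_j=(-1)^j\!\!\sum_{n+2m\in\{j,\,j-1\}}\!\binom{n+m}m T_n(4j-1),\qquad
h_j=(-1)^j\!\!\sum_{n+2m\in\{j-1,\,j-2\}}\!\binom{n+m}m T_n(4j+1),\\
T_n(N)=\Big(\frac{\sqrt3N}{4\tau}\Big)^n\sum_k(-1)^k\binom n{2k}(2k-1)!!\Big(\frac{12\tau}{\pi N^2}\Big)^k .
\end{gather*}
\end{theorem}

\subsection{Proof strategy based on the outermost circuit}

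We measure the modulus by $t=2\pi\tau$ and write $\eta_t=\eta(it/\pi)$. For a function $f$ of the modulus, set
\begin{equation}\label{eq:hat}
\hat f=\int_0^\infty e^{-\mu t}\eta_t f(t)\,dt,\qquad\text{where }\mu=\frac{x^2}3,\quad y=\frac{\pi x}3 .
\end{equation}
Let $U(t,ds)$ be the law of the modulus inside the outermost monochromatic circuit, on the event that this circuit is black. Let $R$ be the same kernel, further restricted to the event that two disjoint black paths join the circuit to the outer boundary. Let $p_{BBW}$ be the probability of two disjoint black crossings together with a white one. The proof consists of five relations:
\begin{align}
p_{BW}&=1-2U1,& p_B&=p_{BW}+Up_B,\label{eq:A}\\
p_{BBW}&=p_{BW}-Um,\label{eq:B}\\
R1&=Up_{BBW}+2UR1,& p_{BB}&=p_{BBW}+Rp_{BB}.\label{eq:C}
\end{align}
In \eqref{eq:B}, which comes from flipping the last pivotal site, $m$ is an expected number of crossing interfaces. The other four relations come from conditioning on the outermost or the innermost circuit.

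One explicit integrand, integrated over two different intervals, gives $U$ and $m$. It shows that $U$ is a multiplier for the transform \eqref{eq:hat}. The kernel $R$ commutes with $U$, so it is a multiplier too, and the five relations become linear equations between numbers. We never have to follow the event of two black crossings along an $\SLE$ curve.

\subsection{Earlier work and outlook}

The closest work is that of Miller and Werner \cite{MW26}, who show that such formulae are accessible by $\SLE$ martingales and display explicit solutions without writing out detailed proofs. Their solution of the one-arm annulus PDE has the form of the integral $\Phi$ in Section~\ref{sec:mart}, so our proof of Theorem~\ref{thm:1} is a variant of theirs. Such screening integrals for annulus $\SLE$ appear earlier in \cite{BKT18}. Miller and Werner obtain the backbone exponent from the boundary problem of \cite[Appendix B]{LSW02}, for a two-angle diffusion with reflection and restarts. Its solution is an iterated integral containing a hypergeometric function. The simplification here is that \eqref{eq:B} and \eqref{eq:C}, which we have not seen elsewhere, remove this boundary problem and give the whole function $p_{BB}$.

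The role of the transform \eqref{eq:hat} was discovered by Ang, Remy and Sun \cite{ARS22}. Renewal arguments over nested loops are used in \cite{SSW09,NQSZ23,Cai26}. Colour switching comes from \cite{ADA99}, and Lemma~\ref{lem:unique} is the usual uniqueness argument for restriction measures \cite{LSW03}.

Our argument uses the colour symmetry of percolation, so it says nothing about other values of $\kappa$. It also stops at two black crossings, since a cut containing two black sites can cross a black circuit. See \cite{Cai26} for three or more arms.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains the preliminaries and Section~\ref{sec:mart} the $\SLE_6$ computation. Sections~\ref{sec:one} and~\ref{sec:two} find the transforms of the three probabilities, and Section~\ref{sec:invert} inverts them.

\section{Percolation in annuli and $\SLE_6$}\label{sec:prelim}

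\subsection{Crossings and circuits}

We view sites as hexagons. An \emph{annulus} $\Omega$ is the region between two disjoint Jordan curves, the inner of which bounds the \emph{hole}. Its modulus $\Mod\Omega$ is $t$ if it is conformally equivalent to $\{e^{-t}<|z|<1\}$. We write $\Mod(c,c')$ for the modulus between two curves, and $\Omega_\delta$ for the discretization of a smooth annulus.

In a lattice annulus, a \emph{crossing} is a monochromatic path between the two boundary curves. A \emph{circuit} is a monochromatic simple cycle around the hole. A \emph{quasi-circuit} is a simple cycle around the hole with at most one black site. By duality and Menger's theorem:
\begin{itemize}
\item there is a crossing of one colour if and only if there is no circuit of the other;
\item there are two disjoint black crossings if and only if there is no quasi-circuit.
\end{itemize}

Let $\gamma$ be the outermost circuit, and let $\Omega'$ be the component of the sites inside $\gamma$ that surrounds the hole. Given the sites on and outside $\gamma$, the colours in $\Omega'$ are independent and uniform. Since $\gamma$ is outermost, each of its sites touches either the outer curve or a path of the opposite colour that leads there outside $\gamma$. In particular each site of $\gamma$ has at most three neighbours in $\Omega'$, and they are consecutive. In the same way we define the innermost circuit $\gamma^*$ and the annulus $\Omega^*$ outside it.

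Rough boundaries are handled by \emph{sandwiching}. Suppose that the mesh tends to $0$ and the boundary curves of lattice annuli $\Omega_n$ converge uniformly to those of an annulus $\Omega$. For large $n$, $\Omega_n$ contains one discretized smooth annulus and is contained, along with its bordering sites, in another. Both moduli can be taken as close to $\Mod\Omega$ as we like. So if a function of lattice annuli is monotone under inclusion, and converges on smooth annuli to a continuous function of the modulus, then it also converges along $\Omega_n$.

\subsection{Standard inputs}\label{sec:inputs}

\noindent\textbf{(I1) Arm estimates} \cite{SW01,Wer07}. We use the RSW bounds and Reimer's inequality \cite{Rei00}. At a boundary point of a smooth domain, the probability of three disjoint arms of any colours from distance $r$ to distance $r'$ is at most $C(r/r')^{3/2}$; the true exponent is $2$. The polychromatic six-arm exponent in the plane exceeds $2$.

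\medskip\noindent\textbf{(I2) Convergence} \cite{Smi01,CN06,CN07}, \cite[Theorem 4.1]{Wer07}. Let $D$ be a smooth Jordan domain containing $0$.

(a) Stop radial $\SLE_6$ in $D$ at the first time $\sigma$ that it disconnects $0$ from $\partial D$. The component of $0$ is then bounded by a Jordan curve, made of one side of the path. The boundary of the component of $0$ inside the outermost circuit of $D_\delta$ converges in law to this curve, uniformly up to parametrization. The colour of the circuit corresponds to the side.

(b) The chordal exploration path converges to chordal $\SLE_6$, jointly with its hitting times of smooth arcs. Crossing probabilities of the unexplored domain converge to those given by Cardy's formula. For the crossing of the strip $\mathbb R\times(0,1)$ from an interval of length $L$ to the opposite side, that formula reads
\[
\cC(L)=\frac{\pi}{B(\frac13,\frac13)}\int_0^L e^{-\pi r/3}(1-e^{-\pi r})^{-2/3}\,dr .
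\]
Chordal and radial $\SLE_6$ agree until their targets are separated.

\medskip\noindent\textbf{(I3) Annulus $\SLE_6$} \cite{Zha04,Dub04}. Let
\[
\theta_t(z)=\sum_{n\in\mathbb Z}(-1)^ne^{-(n+1/2)^2t}\sin\big((n+\tfrac12)z\big),\qquad H_t=2\theta_t'/\theta_t .
\]
In an annulus of modulus $t$, run radial $\SLE_6$ from the outer curve until it hits the hole. Parametrize it so that the remaining annulus has modulus $t-s$ at time $s$. That annulus is mapped onto $(\mathbb R/2\pi\mathbb Z)\times(0,t-s)$ by a conformal map $f_s$ with $\partial_sf_s=H_{t-s}(f_s-W_s)$, where $W/\sqrt6$ is a standard Brownian motion. (The shape of the hole is irrelevant by locality: a conformal change of coordinates adds a drift proportional to $\kappa-6$.)

We identify the outer curve with $\mathbb R/2\pi\mathbb Z$ by $f_0$ and start the path at $0$. For $a\in(0,2\pi)$, the process $X^a_s=f_s(a)-W_s$ solves
\[
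dX^a_s=H_{t-s}(X^a_s)\,ds-dW_s
\]
until it hits $\{0,2\pi\}$, at which time $a$ is \emph{swallowed}. The length $X_s$ of the image of the right side of the path solves the same equation, started at $0$ and instantaneously reflected there.

\medskip
If $\sigma<t$, then $X_\sigma=2\pi$ for a black loop and $X_\sigma=0$ for a white one, and $X<2\pi$ before $\sigma$. We define
\[
U(t,ds)=\bP[\sigma<t,\ X_\sigma=2\pi,\ t-\sigma\in ds].
\]
By colour symmetry, white loops give the same kernel.

If $\gamma$ passes within $\eps$ of the hole, it produces three arms there: two along $\gamma$ and one of the opposite colour. By (I1) this has probability $O(\eps^{1/2})$ in a smooth annulus. Hence (I2) shows that, for each colour of $\gamma$, the law of $\Mod\Omega'$ converges to $U(t,\cdot)$.

\subsection{Random loops and their kernels}

A \emph{loop} in $\Omega$ is a Jordan curve in $\overline\Omega$ that surrounds the closed hole.

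\begin{lemma}\label{lem:unique}
Let $\rho$ be continuous and bounded. Suppose that every smooth annulus, with outer curve $c_0$, carries a measure $\nu$ on loops such that
\begin{equation}\label{eq:cap}
\nu[\ell\text{ surrounds }c]=\rho(\Mod(c_0,c))\qquad\text{for all smooth loops }c\subset\Omega.
\end{equation}
Then $\nu$ is determined by $\rho$. Moreover there is a kernel $K$ such that, for every Jordan curve $c\subset\overline\Omega\setminus c_0$ around the hole, the law of $\Mod(\ell,c)$ on the event that $\ell$ surrounds $c$ is $K(\Mod(c_0,c),\cdot)$. This kernel preserves bounded continuous functions.
\end{lemma}

\begin{proof}
The intersection of two events of the form \eqref{eq:cap} is an increasing union of such events, and countably many of them separate loops. So they determine $\nu$, by the $\pi$--$\lambda$ theorem. Condition \eqref{eq:cap} is preserved by conformal maps and by restriction to the loops surrounding a given curve. Uniqueness therefore gives $K$. For the last claim, let $c$ vary among concentric circles and use dominated convergence.
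\end{proof}

The black loop of (I2) satisfies \eqref{eq:cap} with $\rho=U1$, which is continuous by Proposition~\ref{prop:U} below. Its kernel is $U$.

\begin{lemma}\label{lem:mirror}
In a smooth annulus, $\Omega^*$ and the colour of $\gamma^*$ converge in law. The limit is the image of the limit for $\Omega'$ under a conformal map that exchanges the two boundary curves.
\end{lemma}

\begin{proof}
The inner curves of $\Omega^*$ are tight by \cite{AB99}. A double point of a limit would force six polychromatic arms in the bulk or three arms at the boundary, so the limits are Jordan curves, as in \cite{CN06}. The circuit $\gamma^*$ lies inside a smooth loop $c$ exactly when there is a circuit between the hole and $c$. This has limiting probability $2U1$, evaluated at the modulus between them. Now apply Lemma~\ref{lem:unique} and colour symmetry.
\end{proof}

\section{Theta function martingales}\label{sec:mart}

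We recall that $\partial_t\theta_t=\theta_t''$ and $\theta_t'(0)=\eta_t^3$. For $0\le z\le2\pi$ the two product expansions of $\theta_t$ give
\begin{align}
\theta_t(z)&=2\eta_t^3\sin\frac z2\,\prod_{n\ge1}\frac{|1-e^{-2nt+iz}|^2}{(1-e^{-2nt})^2},\label{eq:prod1}\\
\theta_t(z)&\approx\sqrt{\pi/t}\;e^{-(z-\pi)^2/4t}\,\psi_t(z),\qquad \psi_t(z)=(1-e^{-\pi z/t})(1-e^{-\pi(2\pi-z)/t}).\label{eq:prod2}
\end{align}
Here $\approx$ means equality up to a factor that stays between positive constants for bounded $t$ and tends to $1$ uniformly as $t\to0$. Also $\eta_t=\sqrt{\pi/t}\,q^{1/24}\prod(1-q^n)$, where $q=e^{-2\pi^2/t}$. We use the heat kernel
\begin{equation}\label{eq:heat}
G_t(\xi)=\frac{e^{-\xi^2/12t}}{\sqrt{12\pi t}},\qquad \int_0^\infty e^{-\mu t}G_t(\xi)\,dt=\frac{e^{-x|\xi|/3}}{2x}.
\end{equation}

\subsection{The integrand}

\begin{lemma}\label{lem:J}
Let $h(t,z)$ be entire in $z$, with $\partial_th=3h''$. Then
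\[
J(t;a,z)=\eta_t^2\,\theta_t(a)^{1/3}\big(\theta_t(z)\,\theta_t(z-a)\big)^{-2/3}\,h(t,2z-a)
\]
satisfies
\begin{equation}\label{eq:J}
\partial_tJ=3(\partial_a+\partial_z)^2J+H_t(a)\,\partial_aJ+\partial_z\big(H_t(z)J\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $J=e^\Lambda h$, and let $Z_1,Z_2,Z_3$ be the values of $Z=\theta'/\theta$ at $a$, $z$ and $z-a$. Then $\partial_t\log\theta=Z'+Z^2$ and
\[
\partial_a\Lambda=\tfrac13(Z_1+2Z_3),\qquad \partial_z\Lambda=-\tfrac23(Z_2+Z_3).
\]
Subtract the left side of \eqref{eq:J} from the right side and divide by $e^\Lambda$. The terms $3h''$ and $\partial_th$ cancel. The coefficient of $h'$ is $2(Z_1-2Z_2)-2Z_1+4Z_2=0$. The coefficient of $h$ is
\[
\frac23\Big[Z_1'+Z_2'+Z_3'+(Z_1-Z_2+Z_3)^2-\frac{\theta'''(0)}{\theta'(0)}\Big].
\]
The bracket is an elliptic function of $z$, symmetric under $z\mapsto a-z$. Since $Z(z)=\frac1z+\frac{\theta'''(0)}{3\theta'(0)}z+O(z^3)$, it tends to $0$ as $z\to0$. So it has no poles and vanishes identically.
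\end{proof}

\subsection{The modulus inside the first loop}

Put
\[
u=\frac{\sinh y}{\sinh3y}=\frac1{2\cosh2y+1}.
\]
This is the Laplace transform, in $\mu$, of a positive function $k$. Namely, $k$ is the density of the time at which $\pi+W$ leaves $(0,3\pi)$ through $3\pi$.

\begin{proposition}\label{prop:U}
We have $U(t,ds)=\eta_t^{-1}k(t-s)\,\eta_s\,ds$ on $(0,t)$. In particular $\widehat{Uf}=u\hat f$.
\end{proposition}

\begin{proof}
Take $h(t,z)=G_t(z+\xi)$ and
\[
\Phi(t,a)=\frac{\eta_t^2\,\theta_t(a)^{1/3}}{B(\frac13,\frac13)}\int_0^a\frac{h(t,2z-a)\,dz}{(\theta_t(z)\theta_t(a-z))^{2/3}} .
\]
Up to a nonzero constant, $\Phi$ is the integral of $J$ over a Pochhammer contour around $0$ and $a$. Derivatives in $z$ integrate to zero on this contour, so \eqref{eq:J} gives $\partial_t\Phi=3\partial_a^2\Phi+H_t\,\partial_a\Phi$.

The substitution $z=ar$ shows that $\Phi$ extends to a smooth even function of $a\in(-2\pi,2\pi)$, with $\Phi(t,0)=h(t,0)/\eta_t$. As $a=2\pi-\eps\to2\pi$, only the two ends of the integral contribute. Since $\eps^{1/3}\int_0^\infty(z(z+\eps))^{-2/3}dz=B(\frac13,\frac13)$, we get
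\[
\Phi(t,2\pi)=\big(h(t,-2\pi)+h(t,2\pi)\big)/\eta_t .
\]
By \eqref{eq:prod1}, $|\Phi|\le e^{C/t}\sup_{|z|\le2\pi}h(t,z)$ for bounded $t$. So for large $\xi$ the function $\Phi$ is bounded, and tends to $0$ uniformly as $t\to0$.

Thus $\Phi(t-s,X_s)$ is a bounded martingale up to time $\sigma\wedge t$. With $F(\xi)=\int U(t,ds)\,G_s(\xi)/\eta_s$, optional stopping gives, for all large $\xi$,
\[
F(\xi-2\pi)+F(\xi)+F(\xi+2\pi)=G_t(\xi)/\eta_t .
\]
The kernel in the statement satisfies the same equation, by \eqref{eq:heat} and $u\,(e^{2y}+1+e^{-2y})=1$. The difference of the two functions $F$ is therefore $6\pi$-periodic for large $\xi$. It tends to $0$ at infinity, so it vanishes. Finally, $F$ is a Laplace transform in the variable $1/s$, so it determines $U(t,\cdot)$.
\end{proof}

\subsection{A crossing beside the curve}

When the path hits the hole, map the remaining domain onto $\mathbb R\times(0,1)$, with the boundary of the hole going to the top line. For $0\le a<b<2\pi$, let $L(a,b)$ be the length of the image of the unswallowed part of the arc $(a,b)$.

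The ratio $(X^b_s-X^a_s)/(t-s)$ is the flux through $(a,b)$ of the harmonic measure of the hole, so it is nonincreasing in $s$. Suppose that neither $a$ nor $b$ is swallowed. As $s\uparrow t$, the maps $(f_s-f_s(b))/(t-s)$ converge to the strip map, by Carath\'eodory's theorem, and the two sides of the tip go to $\pm\infty$. Hence
\begin{equation}\label{eq:end}
\frac{X^b_s-X^a_s}{t-s}\to L(a,b),\qquad \frac{X^a_s}{t-s}\to\infty,\qquad\frac{2\pi-X^b_s}{t-s}\to\infty .
\end{equation}

\begin{lemma}\label{lem:Pi}
Let $\Pi(t;a,b)=\bE[\cC(L(a,b));\ a\text{ and }b\text{ are not swallowed}]$ for $0<a<b<2\pi$. There is a constant $c_0>0$ such that, for every $t$,
\[
\Pi(t;a,b)\sim c_0\,\frac{\eta_{3t}^3}{\eta_t}\,\big(ab(b-a)\big)^{1/3}\qquad\text{as }b\to0 .
\]
\end{lemma}

\begin{proof}
Take $h(t,z)=\theta_{3t}(z)$ and $M(t;a,b)=\int_a^bJ(t;a,z)\,dz$. Integrate \eqref{eq:J} in the variable $z-a$. The boundary term at $z=a$ is the limit of $(H_t(z)-H_t(a))J$, which is $0$. So
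\[
\partial_tM=3(\partial_a+\partial_b)^2M+H_t(a)\,\partial_aM+H_t(b)\,\partial_bM,
\]
and $M(t-s;X^a_s,X^b_s)$ is a local martingale until $a$ or $b$ is swallowed.

Put $c=z-a$ and $d=2\pi-z$. The function $\theta_t$ is even about $\pi$ and $\theta_{3t}$ is odd about $2\pi$, so $J$ changes sign when $c$ and $d$ are exchanged. For $c\le d$, the Gaussian factors in \eqref{eq:prod2} cancel except for a linear term, and
\begin{equation}\label{eq:Jsmall}
J\approx\frac{\pi}{\sqrt3\,t}\,e^{-\pi c/3t}\,\frac{\psi_t(a)^{1/3}\,\psi_{3t}(a+2c)}{(\psi_t(c)\,\psi_t(d))^{2/3}} .
\end{equation}
Now $\psi_t(z)$ is comparable to $\min(1,z/t,(2\pi-z)/t)$, so $\psi_{3t}(a+2c)\le C\psi_t(d)$. With $r=\min(c,d)$ we obtain, for bounded $t$,
\[
|J|\le Ct^{-1}\psi_t(a)^{1/3}e^{-\pi r/3t}\min(1,r/t)^{-2/3}.
\]
Thus $M$ is bounded and vanishes as $a\to0$. By antisymmetry it also vanishes as $b\to2\pi$. In the regime \eqref{eq:end}, formula \eqref{eq:Jsmall} gives $M\to3^{-1/2}B(\frac13,\frac13)\,\cC(L(a,b))$. By optional stopping, $\Pi$ is a constant multiple of $M$.

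For small $b$, replace each theta function by its linear term and use
\[
\int_a^b(2z-a)\,(z(z-a))^{-2/3}\,dz=3\,(b(b-a))^{1/3}.\qedhere
\]
\end{proof}

\section{Derivation of $p_B$ and $p_{BW}$}\label{sec:one}

We write $p_B(\Omega)$, and so on, for the probabilities in a lattice annulus. All of them are monotone under inclusion. The next lemma takes renewal equations to the limit.

\begin{lemma}\label{lem:renew}
Let $\mathcal E$ be an event on which $\gamma$ exists. Suppose that, in smooth annuli, the law of $\Mod\Omega'$ on $\mathcal E$ converges to a kernel $K\le2U$ that preserves bounded continuous functions. Let $\varphi$ be a $[0,1]$-valued function of lattice annuli that is monotone in the outer curve. Suppose that, for a continuous bounded $f$ and every smooth annulus of modulus $t$,
\[
\varphi(\Omega_\delta)=f(t)+\bE[\varphi(\Omega');\mathcal E]+o(1).
\]
Then $\varphi(\Omega_\delta)\to\varphi_\infty(t)$, where $\varphi_\infty=\sum_{n\ge0}K^nf$ is continuous.

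The same holds if $\varphi(\Omega')$ is replaced by a quantity that obeys the same sandwich bounds. It also holds with the two boundary curves exchanged.
\end{lemma}

\begin{proof}
By RSW, $K1\le\beta$ on $(0,t_0]$ for some $\beta=\beta(t_0)<1$. So the series converges uniformly there. Let $\Delta$ be the supremum of $\limsup_\delta|\varphi(\Omega_\delta)-\varphi_\infty(\Mod\Omega)|$ over smooth annuli of modulus at most $t_0$. Couple the annuli $\Omega'$ so that they converge almost surely. The limit has modulus less than $t_0$, so sandwiching gives $\limsup|\varphi(\Omega')-\varphi_\infty(\Mod\Omega')|\le\Delta$. Therefore $\Delta\le\beta\Delta$, and $\Delta=0$.
\end{proof}

The following lemma is proved in Section~\ref{sec:invert}.

\begin{lemma}\label{lem:inv1}
We have $\hat1=\frac{\sqrt3\pi}x\frac{\sinh2y}{\cosh3y}$. The two right-hand sides in \eqref{eq:thm1} have transforms
\begin{equation}\label{eq:hatB}
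\frac{\sqrt3\pi}x\,\frac{\sinh y}{\cosh2y}\qquad\text{and}\qquad\frac{2\sqrt3\pi}x\,u\sinh y .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:1} given Lemma~\ref{lem:inv1}]
Both colours cross if and only if there is no circuit. So the limit $p_{BW}$ exists and equals $1-2U1$. If there is a circuit, then black crosses if and only if $\gamma$ is black and $\Omega'$ contains no white circuit. By Lemma~\ref{lem:renew}, the limit $p_B$ exists and $p_B=p_{BW}+Up_B$. This proves \eqref{eq:A}. By Proposition~\ref{prop:U},
\[
\hat p_{BW}=(1-2u)\hat1,\qquad \hat p_B=\frac{\hat p_{BW}}{1-u}.
\]
These are the functions in \eqref{eq:hatB}, since $2\cosh2y-1=\cosh3y/\cosh y$. A continuous function is determined by its transform.
\end{proof}

\section{Derivation of $p_{BB}$}\label{sec:two}

\subsection{Counting crossing interfaces}

Orient the outer curve of a lattice annulus $\Omega$. Call an interface between the two boundary curves \emph{positive} if black precedes white at its outer end. Let $N$ be the number of positive interfaces, and let $WW$ be the event that there are two disjoint white crossings. Define
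\[
m(\Omega)=\bE[N;\,WW].
\]
This decreases when $\Omega$ is enlarged.

An \emph{arc} $I$ is a set of consecutive hexagons that border $\Omega$ from outside. A crossing \emph{starts from} $I$ if its first site is adjacent to $I$. Colour $I$ black and the complementary arc $I^c$ white, and follow the exploration path from the initial point of $I$. Let $F_B(I)$ be the event that it reaches the hole and that the unexplored sites then contain a black crossing from $I$. Define $F_W(I)$ in the same way with a white crossing. Switching the unexplored colours gives
\[
\bP[F_B(I)]=\bP[F_W(I)].
\]
The exploration finds the first black crossing from $I$. Also, a rectangle has two disjoint crossings of a given colour exactly when its two extreme ones are disjoint. Cutting $\Omega$ along a crossing, we therefore see that:
\begin{itemize}
\item $F_B(I)$ says that two disjoint black crossings start from $I$ and a white one from $I^c$;
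\item $F_W(I)$ says that there are three disjoint crossings, namely a black one and then a white one from $I$, and a white one from $I^c$.
\end{itemize}

Let $N(I)$ count the positive interfaces that start on $I$. Then $F_W(I)\subset\{N(I)\ge1\}\cap WW$. Conversely, on the latter event take the crossings along the two sides of such an interface, and a second white crossing disjoint from them. If the last one starts from $I^c$, then $F_W(I)$ occurs. Otherwise three disjoint crossings start from $I$, and this is also the case if $N(I)\ge2$. Thus
\begin{equation}\label{eq:count}
0\le N(I)1_{WW}-1_{F_W(I)}\le N(I)\,1\{\text{three disjoint crossings start from }I\}.
\end{equation}

Suppose that $I$ is a single hexagon with at most three neighbours in $\Omega$. Then $N(I)\le1$. Only a middle neighbour can fail to touch $I^c$, and it lies on a side of the interface. So the difference in \eqref{eq:count} is zero. This applies to the annulus inside an outermost circuit:
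\begin{equation}\label{eq:exact}
m(\Omega')=\sum_{v\in\gamma}\bP\big[F_B(\{v\})\text{ occurs in }\Omega'\,\big|\,\gamma\big].
\end{equation}

\begin{proposition}\label{prop:m}
There is a constant $c_1>0$ such that $m(\Omega_\delta)\to m(t):=c_1\eta_{3t}^3/\eta_t$ for every smooth annulus of modulus $t$.
\end{proposition}

\begin{proof}
\emph{Step 1: $m$ is a density.} If $I$ approximates the arc $(0,b)$, then by (I2)
\[
\bP[F_B(I)]\to P(t,b):=\bE[\cC(L(0,b));\ b\text{ is not swallowed}].
\]
In a round annulus of bounded modulus, RSW and Reimer's inequality give $\bE N\le C/t$, because $O(1/t)$ arcs of length $t$ cover the outer curve. Summing the first inequality of \eqref{eq:count} over $\lfloor2\pi/b\rfloor$ disjoint arcs gives
\begin{equation}\label{eq:Pbound}
P(t,b)\le Cb/t .
\end{equation}

The event $N(I)\ge j$ gives $2j$ disjoint crossings from $I$. So by (I1) the right side of \eqref{eq:count} has expectation $O(b^{3/2})$. Partition the outer curve into arcs of length $b$ and one shorter arc. Then the upper and lower limits of $m(\Omega_\delta)$ are within $O(b^{1/2})$ of $2\pi P(t,b)/b$. Hence the limit $m(t)$ exists, depends only on $t$, is nonincreasing, and satisfies
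\begin{equation}\label{eq:dens}
P(t,b)=\frac b{2\pi}\big(m(t)+O(b^{1/2})\big)\qquad\text{locally uniformly in }t.
\end{equation}

\emph{Step 2: comparison with $\Pi$.} Let $0<a<b$, and let $S$ be the first time that $X^a=0$ or $X^b=2\pi$. On $\{S<t\}$, the strong Markov property gives the contribution $P(t-S,X^b_S)$ to $P(t,b)$, with $P(\cdot,0)=P(\cdot,2\pi)=0$. On the complement, concavity of $\cC$ gives $0\le\cC(L(0,b))-\cC(L(a,b))\le\cC(L(0,a))$. Therefore
\begin{equation}\label{eq:compare}
0\le P(t,b)-\Pi(t;a,b)-\bE[P(t-S,X^b_S);\,S<t]\le P(t,a).
\end{equation}

Fix a continuity point $t$ of $m$, put $a=\eps b$, and let $b\to0$. Since $bH_t(bz)\to2/z$, the rescaled processes converge to the flow of chordal $\SLE_6$. Thus $S\to0$ in probability, and $X^b_S/b$ converges in law to a variable whose mean $\chi(\eps)$ does not depend on $t$. When $X^a_S=0$, monotonicity of the flux gives $X^b_S/(t-S)\le b/t$. So by \eqref{eq:Pbound} the variable $P(t-S,X^b_S)/b$ is bounded.

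Divide \eqref{eq:compare} by $b$, and use \eqref{eq:dens} and Lemma~\ref{lem:Pi}:
\[
0\le(1-\chi(\eps))\,m(t)-2\pi c_0\,\frac{\eta_{3t}^3}{\eta_t}\,(\eps(1-\eps))^{1/3}\le\eps\,m(t).
\]
In particular $m(t)>0$. Letting $\eps\to0$, we find that $2\pi c_0\,\eta_{3t}^3/(\eta_t\,m(t))=\lim\eps^{-1/3}(1-\chi(\eps))$, which does not depend on $t$. This proves the formula at continuity points, and hence everywhere by monotonicity.
\end{proof}

\subsection{Flipping the last pivotal site}

\begin{proposition}\label{prop:flip}
The limit $p_{BBW}$ exists for smooth annuli and equals $p_{BW}-Um$. Moreover
\begin{equation}\label{eq:hatBBW}
\hat p_{BBW}=(1-\lambda)\,\hat p_{BW},\qquad\text{where }\lambda=\frac{\sqrt3\,x}{2\sinh2y}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Y$ be the event that both colours cross but there are no two disjoint black crossings. Its probability is $p_{BW}(\Omega_\delta)-p_{BBW}(\Omega_\delta)$. For $\omega\in Y$, some sites lie on every black crossing. Let $v$ be the last of them, counting from the outside. Let $\omega'$ be $\omega$ with $v$ turned white.

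The configuration $\omega'$ has a white crossing and no black one. So its outermost circuit $\gamma$ exists and is white. It contains $v$, because $\omega$ has no white circuit. Suppose that $\gamma$ stays at distance at least $\eps$ from the hole. Every black crossing of $\omega$ enters $\Omega'$ from $v$. Since $v$ is the last pivotal site, Menger's theorem gives two disjoint black crossings of $\Omega'$ from $\{v\}$. The white crossing of $\omega$ gives a white crossing of $\Omega'$ from $\gamma\setminus\{v\}$. Hence $F_B(\{v\})$ occurs in $\Omega'$.

Conversely, let $\omega'$ have a white outermost circuit $\gamma$, and let $F_B(\{v\})$ occur in $\Omega'$ for some $v\in\gamma$. Turn $v$ black. It is then joined to the outer curve by a black path, and it is the last site that lies on every black crossing. It remains to find a white crossing. There is no black circuit outside $\gamma$, so a white path leads from the outer curve to $\gamma$. Choose one using only the sites on and outside $\gamma$, and let $v_0$ be its first site on $\gamma$. If $v\ne v_0$, this path continues along $\gamma\setminus\{v\}$ and across $\Omega'$, so the new configuration lies in $Y$. The single site $v_0$ contributes at most the probability of one arm of length $\eps$, which tends to $0$ with $\delta$.

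The map $\omega\mapsto(\omega',v)$ is injective and preserves the weight of a configuration. By \eqref{eq:exact},
\[
\bP\big[Y;\ \operatorname{dist}(\gamma(\omega'),\text{hole})\ge\eps\big]
=\bE\big[m(\Omega');\ \gamma\text{ white},\ \operatorname{dist}(\gamma,\text{hole})\ge\eps\big]+o(1).
\]
On the right, $m(\Omega')$ is bounded by monotonicity, and it converges by Proposition~\ref{prop:m} and sandwiching. So the right side tends to $Um(t)$ as $\delta\to0$ and then $\eps\to0$.

If $\gamma(\omega')$ comes within $\eps$ of the hole, then $\omega'$ has three arms there, and $\omega$ has the same arms except at one site. Sum (I1) over the dyadic scale of that site and over $O(1/\eps)$ locations. This bounds the probability by $O(\eps^{1/2}\log\frac1\eps)$. Hence $\bP[Y]\to Um(t)$, which is \eqref{eq:B}. The function $Um$ is continuous by Proposition~\ref{prop:U}.

By Poisson summation, $\theta_{3t}(z)=2\pi\sum_n(-1)^nG_t(z-(2n+1)\pi)$. Since $\eta_tm(t)=c_1\theta_{3t}'(0)$, formula \eqref{eq:heat} gives $\hat m=\pi c_1/(3\cosh y)$. With \eqref{eq:hatB} we obtain, for a constant $c_2$,
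\[
\hat p_{BBW}/\hat p_{BW}=1-c_2\,x/\sinh2y .
\]
By Theorem~\ref{thm:1}, $\eta_tp_{BW}(t)\sim\sqrt3\,e^{-t/3}$. So both transforms are analytic for $\operatorname{Re}\mu>-\frac13$, and $\hat p_{BW}\to\infty$ as $\mu\downarrow-\frac13$. Reimer's inequality gives $p_{BBW}\le p_B\,p_{BW}=o(p_{BW})$ as $t\to\infty$. The ratio above must therefore vanish at $\mu=-\frac13$, that is, at $x=i$. This forces $c_2=\sqrt3/2$.
\end{proof}

\subsection{The renewal kernel}

Let $\cR(\Omega)$ be the event that $\gamma$ exists and is black, and that no quasi-circuit lies on or outside $\gamma$. We use two simple facts about a black circuit. First, a quasi-circuit shares at most one site with it, and so lies weakly on one side of it. Second, a quasi-circuit that uses a site of the black circuit remains a quasi-circuit however that site is recoloured.

\begin{proposition}\label{prop:R}
In smooth annuli, the law of $\Mod\Omega'$ on $\cR$ converges to a kernel $R(t,\cdot)\le U(t,\cdot)$ that preserves bounded continuous functions. For bounded $f$,
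\[
\widehat{Rf}=u\,(1-\lambda)\,\hat f .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the probability of $\cR$.} Condition on the innermost circuit $\gamma^*$ and the sites inside it. If $\Omega^*$ contains a circuit, then $\cR(\Omega)$ and $\cR(\Omega^*)$ are the same event.

Otherwise both colours cross $\Omega^*$, and $\gamma$ meets $\gamma^*$, so they have the same colour. Suppose that it is black. If no quasi-circuit lies on or outside $\gamma^*$, then $\cR$ occurs. If $\cR$ occurs, then $\Omega^*$ contains no quasi-circuit. Indeed, one weakly outside $\gamma$ is forbidden, and one weakly inside $\gamma$ would separate $\gamma$ from $\gamma^*$. So the conditional probability that $\cR$ occurs and $\Omega^*$ has no circuit is at most $p_{BBW}(\Omega^*)$. By the second fact above, it is at least the value of $p_{BBW}$ on any annulus that contains $\Omega^*$ and its bordering sites.

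By sandwiching and Lemma~\ref{lem:mirror}, the function $\varphi(\Omega)=\bP[\cR(\Omega)]$ satisfies
\[
\varphi(\Omega_\delta)=Up_{BBW}(t)+\bE[\varphi(\Omega^*);\ \gamma^*\text{ exists}]+o(1).
\]
It is monotone in the inner curve. By Lemma~\ref{lem:renew} it converges to a continuous function $\rho(t)$ with $\rho=Up_{BBW}+2U\rho$. Using $\hat p_{BW}=(1-2u)\hat1$ and \eqref{eq:hatBBW},
\begin{equation}\label{eq:rho}
\hat\rho=\frac{u\,\hat p_{BBW}}{1-2u}=u\,(1-\lambda)\,\hat1 .
\end{equation}

\emph{Step 2: the kernel.} Let $\nu$ be a subsequential limit of the law of the outer curve of $\Omega'$ on $\cR$. It is dominated by the law of the black loop in (I2). For a smooth loop $c$, the event that $\cR$ occurs and $\gamma$ surrounds $c$ is the event $\cR$ for the annulus outside $c$. So $\nu$ satisfies \eqref{eq:cap}. By Lemma~\ref{lem:unique}, the limit exists and defines a kernel $R\le U$ with $R1=\rho$.

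\emph{Step 3: $R$ commutes with $U$.} Take $\ell$ with law $\nu$, and independently take $\ell^*$ with the limiting law of a black innermost circuit. Integrate $f(\Mod(\ell,\ell^*))$ over the event that $\ell$ surrounds $\ell^*$. By Lemmas~\ref{lem:unique} and~\ref{lem:mirror}, integrating first over $\ell$ gives $URf(t)$, and integrating first over $\ell^*$ gives $RUf(t)$.

\emph{Step 4: $R$ is a multiplier.} Fix $\mu>0$ and let $\alpha(dt)=e^{-\mu t}\eta_t\,dt$, so that $\alpha U=u\alpha$. Since $R\le U$, we have $\alpha R=g\alpha$ with $0\le g\le u$. By Step 3, $(g\alpha)U=u\,g\alpha$. By Proposition~\ref{prop:U} this says that
\[
g(s)=\int_0^\infty g(s+r)\,\frac{e^{-\mu r}k(r)}u\,dr\qquad\text{for almost every }s>0.
\]
So $g$ is a bounded harmonic function for a random walk $(S_n)$ whose steps have a density. Such a function is constant, as in the Choquet--Deny theorem \cite{CD60}: we have $g(s)=\bE g(s+S_n)$, and the laws of $s+S_n$ and $s'+S_n$ merge in total variation. Hence $\widehat{Rf}=g\hat f$ for a constant $g$. Taking $f=1$ and using \eqref{eq:rho} gives $g=u(1-\lambda)$.
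\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

The following lemma is proved in Section~\ref{sec:invert}.

\begin{lemma}\label{lem:inv2}
A bounded continuous function with transform
\begin{equation}\label{eq:hatBB}
\frac{2\sqrt3\pi}x\,\sinh y\;\frac{\sinh2y-\frac{\sqrt3}2x}{\sinh4y+\frac{\sqrt3}2x}
\end{equation}
is given by \eqref{eq:closed} and by \eqref{eq:open}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:2} given Lemma~\ref{lem:inv2}]
The event that there are two disjoint black crossings and no circuit has probability $p_{BBW}(\Omega_\delta)$. If there is a circuit, then two disjoint black crossings exist exactly when $\cR$ occurs and no quasi-circuit lies on or inside $\gamma$. Given the sites on and outside $\gamma$, the last condition has probability at most $p_{BB}(\Omega')$. It has probability at least the value of $p_{BB}$ on any annulus that contains $\Omega'$ and its bordering sites.

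By Lemma~\ref{lem:renew}, the limit $p_{BB}$ exists, is continuous, and satisfies $p_{BB}=p_{BBW}+Rp_{BB}$. Propositions~\ref{prop:flip} and~\ref{prop:R} and formula \eqref{eq:hatB} give
\[
\hat p_{BB}=\frac{(1-\lambda)\,\hat p_{BW}}{1-u(1-\lambda)}=\frac{2\sqrt3\pi}x\,\sinh y\;\frac{1-\lambda}{2\cosh2y+\lambda},
\]
which is \eqref{eq:hatBB}.
\end{proof}

\section{Inverting the transforms: proof of Lemmas~\ref{lem:inv1} and~\ref{lem:inv2}}\label{sec:invert}

Write $[z]=\prod_{n\ge1}(1-z^n)$. Apply $(-3\sqrt3\,\partial_\xi)^n$ to \eqref{eq:heat} at $\xi=N\pi>0$, and use the explicit form of the Hermite polynomials. Since $\eta_t=\sqrt{\pi/t}\,q^{1/24}[q]$, this shows that
\begin{equation}\label{eq:pair}
T_n(N)\,\frac{q^{(N^2-1)/24}}{[q]}\qquad\text{has transform}\qquad\frac{\sqrt3\pi}x\,(\sqrt3x)^ne^{-Ny}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:inv1}]
We use \eqref{eq:pair} with $n=0$; all the series below converge absolutely. Euler's pentagonal theorem gives
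\[
\hat1=\frac{\sqrt3\pi}x\sum_{k\in\mathbb Z}(-1)^ke^{-|6k+1|y}=\frac{\sqrt3\pi}x\,\frac{\sinh2y}{\cosh3y}.
\]
Next,
\[
\frac{\sinh y}{\cosh2y}=\sum_{k\in\mathbb Z}(-1)^ke^{-|4k+1|y},\qquad
2u\sinh y=\sum_{n\ge0}2\cos\tfrac{(2n+1)\pi}3\;e^{-(2n+1)y}.
\]
Put $Q=q^{1/3}$. By Jacobi's triple product, the functions in \eqref{eq:hatB} are the transforms of
\begin{align*}
\frac1{[Q^3]}\sum_{k\in\mathbb Z}(-1)^kQ^{2k^2+k}&=\frac{[Q][Q^4]}{[Q^2][Q^3]},\\
\frac1{[Q^3]}\sum_{n\ge0}2\cos\tfrac{(2n+1)\pi}3\;Q^{n(n+1)/2}&=\frac{[Q]}{[Q^3]}\prod_{n\ge1}(1-Q^n+Q^{2n})=\frac{[Q]^2[Q^6]}{[Q^2][Q^3]^2}.
\end{align*}
The modular relation $[Q^j]=Q^{-j/24}\sqrt{6\tau/j}\;\eta(6i\tau/j)$ turns these into \eqref{eq:thm1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inv2}]
Call the function $p$, and let $D=\sinh4y+\frac{\sqrt3}2x$. Then \eqref{eq:hatBB} can be written as
\begin{equation}\label{eq:alt}
\hat p=\frac{2\sqrt3\pi}x\Big(\frac{\sinh2y\,\sinh3y}D-\sinh y\Big).
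\end{equation}
It is integrable on vertical lines $\operatorname{Re}\mu>0$, so $\eta_tp(t)=\frac1{2\pi i}\int e^{\mu t}\hat p\,d\mu$ along any of them.

\emph{The expansion in $q$.} On a line far to the right, $|\sqrt3xe^{-4y}|+|e^{-8y}|\le\frac12$. Expanding $1/D$ there and writing $l=n+2m$, we get
\[
\frac{x\,\hat p}{\sqrt3\pi}=e^{-y}-e^y+\sum_{n,m\ge0}\binom{n+m}m(-\sqrt3x)^n\big(e^{-(4l-1)y}-e^{-(4l+3)y}-e^{-(4l+5)y}+e^{-(4l+9)y}\big).
\]
The two terms $e^y$ cancel. The absolute values of the remaining terms sum to $O(|e^{-y}|)$, so we may invert term by term with \eqref{eq:pair}. The value $N=4j-1$ comes from $l\in\{j,j-1\}$, and $N=4j+1$ comes from $l\in\{j-1,j-2\}$. In each case the sign is $(-1)^j$. This is \eqref{eq:open}.

\emph{The expansion in $\tilde q$.} The function $\hat p$ is even in $x$, so it is meromorphic in $\mu$. Write $D=\sinh z+\omega z$, with $z=4y$ and $\omega=\frac{3\sqrt3}{8\pi}$. A multiple zero would have $\cosh z=-\omega$ and $z^2=1-\omega^{-2}$. This is impossible, because $\frac{3\pi}2<\sqrt{\omega^{-2}-1}<2\pi$ makes $\cosh z$ positive.

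The points $\mu=0$ and $\mu=-\frac13$ are removable singularities. The other zeros of $D$ are at $\mu=-s$ with $s\in\mathcal S$, where $x=\pm i\sqrt{3s}$. By \eqref{eq:alt}, the residue of $e^{\mu t}\hat p$ at such a point is
\[
\frac{\sqrt3\,\sinh2y\,\sinh3y}{\cosh4y+\omega}\;e^{-st}.
\]
At the zeros, $e^{|\operatorname{Re}z|}=O(|z|)$ and $\cosh^2z=1+\omega^2z^2$. So the coefficients grow polynomially, while $\operatorname{Re}s$ grows like $|z|^2$. By Jensen's formula there are $O(r)$ zeros with $|z|\le r$. Hence the residues are absolutely summable.

Close the line $\operatorname{Re}\mu=1$ on the left by the arc of the parabola $\operatorname{Im}z=(2n+\frac12)\pi$. On this arc $\operatorname{Im}D\ge\cosh(\operatorname{Re}z)$. Writing $x=\alpha+i\beta_n$, formula \eqref{eq:hatBB} bounds the integral over the arc by
\[
C\beta_n\int_{\alpha^2\le\beta_n^2+3}e^{(\alpha^2-\beta_n^2)t/3-\pi|\alpha|/3}\,d\alpha,
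\]
which tends to $0$ as $n\to\infty$. So $\eta_tp(t)$ is the sum of the residues. Dividing by $\eta_t=\tilde q^{1/12}[\tilde q^2]$ gives \eqref{eq:closed}.
\end{proof}

\end{document}
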